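\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title[Hyperelliptic curves in their Jacobians]{A direct computation of the
Hilbert scheme\\ of a hyperelliptic curve in its Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ricolfi's description of the Hilbert scheme of a
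Jacobian along the translates of a hyperelliptic Abel--Jacobi curve, in every
genus $g\geq 2$ and every characteristic other than $2$. The equations come
from one \v{C}ech computation with three differentials. No Torelli theorem,
local or global, is used, and neither are moduli spaces of curves or of abelian
varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Main result}
Fix a hyperelliptic curve $C$ of genus $g\geq 2$ and an Abel--Jacobi embedding
of $C$ in its Jacobian $J$. We write $\Hilb_{C/J}$ for the connected component
of $[C]$ in the Hilbert scheme of $J$, and we set
\[
R_g=\Spec k[s_1,\dots,s_{g-2}]/(s_1,\dots,s_{g-2})^2 .
\]
The purpose of this paper is to give an elementary proof of the following
theorem of Ricolfi (Theorem \ref{main} below).

\begin{theorem}[{\cite[Theorem 1]{Ricolfi}}]\label{intro}
If the ground field $k$ has characteristic different from $2$, then
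\[
\Hilb_{C/J}\cong J\times R_g
\]
as $k$-schemes.
\end{theorem}

\subsection*{Earlier work}
Griffiths \cite{Griffiths} and Lange--Sernesi \cite{LS} computed the tangent
space of $\Hilb_{C/J}$, which has dimension $2g-2$. The hard part of Theorem
\ref{intro} is that \emph{every} quadratic monomial in the $g-2$ directions
transverse to the translations vanishes.

The only previous proof known to us is the one in \cite{Ricolfi}. It determines
the points of $\Hilb_{C/J}$ by the Matsusaka--Ran--Collino criterion and
Torelli's theorem, and then maps $\Hilb_{C/J}$ to a moduli space of curves with
level structure. The quadratic equations are deduced from the immersion theorem
of Oort and Steenbrink \cite[Theorem 3.1]{OS}, the main step in their solution
of the local Torelli problem. Over $\mathbb C$, local Torelli has also been
treated by Karpishpan \cite{Karpishpan} and by Liu--Zhao--Rao \cite{LZR},
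through second order expansions of the period map. The proof below depends on
none of these results.

\subsection*{The method}
Take a deformation of $C$ in $J$ transverse to the translations, and a linear
function $\lambda$ on its base. We attach to $\lambda$ three regular
differentials $\omega,x\omega,x^2\omega$ on $C$, where
$x\colon C\to\mathbb P^1$ is the double cover. They extend to $1$-forms
$\alpha_0,\alpha_1,\alpha_2$ on $J$. The quadratic differential
$\alpha_0\alpha_2-\alpha_1^2$ vanishes on $C$, and on the deformed curve it is
$\lambda\,\omega\,dx$ to first order. Contracting it with a Kodaira--Spencer
cocycle gives the cohomology class $\lambda^2[dx/x]$. This class is zero,
because the $\alpha_r$ come from the fixed variety $J$. Thus $\lambda^2=0$, and
squares span all quadratic forms. Both factors of the contraction vanish on the
central fibre, so they need only be computed to \emph{first} order.

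Several ingredients have precedents. Quadrics through the canonical curve are
the usual tool for studying the period map at second order, see
Colombo--Pirola--Tortora \cite{CPT}, and \v{C}ech cocycles and Lie derivatives
are used for that purpose in \cite{Karpishpan}. The rank three quadrics above,
and their first order variation at a hyperelliptic curve, are studied by
Polishchuk and Rains \cite[\S\S1.1 and 2.1]{PR}; formula \eqref{variation} is
an explicit form of that variation, proved here from scratch. The idea of
cutting the Hilbert scheme by $g$ equations and translating the resulting slice
is taken from \cite{Ricolfi}, and we complete it by the standard \'etale slice
argument. Our contribution is the direct derivation of the equations
$\lambda^2=0$ in Proposition \ref{key}.

\begin{conventions}
As in \cite{Ricolfi}, the field $k$ is algebraically closed with
$\operatorname{char}k\neq2$ (for other fields see Remark \ref{fields}), and $C$
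is smooth, projective and connected. We denote by $T_C$, $K_C$ and $N_C$ its
tangent bundle, its canonical bundle and its normal bundle in $J$. We
abbreviate $H=\Hilb_{C/J}$ and $o=[C]\in H$.
\end{conventions}

\section{First order deformations}

In this section we list the general facts we use and recompute the tangent
space of $H$.

\subsection{Standard facts}\label{facts}
Let $A$ be a local Artin $k$-algebra with residue field $k$.
\begin{itemize}
\item[(a)] One has $T_oH=H^0(C,N_C)$. In the cohomology sequence of
\[
0\to T_C\to T_0J\otimes\OO_C\to N_C\to0,
\]
the map $T_0J\to H^0(C,N_C)$ is the differential of $a\mapsto[C+a]$, and the
connecting map $\partial\colon H^0(C,N_C)\to H^1(C,T_C)$ is the
Kodaira--Spencer map of the universal family \cite[\S3.2]{Sernesi}.
\item[(b)] Every deformation over $A$ of a smooth affine variety is trivial
\cite[\S1.2]{Sernesi}.
\item[(c)] Restriction $H^0(J,\Omega^1_J)\to H^0(C,K_C)$ is an isomorphism
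\cite[\S2]{Milne}. Global $1$-forms on $J$ are closed, since inversion acts by
$-1$ on them and by $+1$ on global $2$-forms.
\item[(d)] If $Z\to\Spec A$ is a smooth proper curve with connected fibre, the
trace map is an isomorphism $H^1(Z,\Omega^1_{Z/A})\cong A$ \cite{Conrad}.
\item[(e)] A morphism between two schemes smooth over a common base is \'etale
at a point if its restriction to the fibre through that point is \'etale there
\cite[\S17.11]{EGA}.
\end{itemize}

\subsection{The tangent space}
Write $C$ as $y^2=f(x)$, with $f$ squarefree of degree $2g+2$. It is covered by
the affine open sets $U=\{x\neq\infty\}$ and $V=\{x\neq0\}$, with
\[
\OO_C(U)=k[x]\oplus y\,k[x],\qquad
\OO_C(V)=k[x^{-1}]\oplus x^{-g-1}y\,k[x^{-1}].
\]
The forms $x^j\,dx/y$, for $0\leq j\leq g-1$, are a basis of $H^0(C,K_C)$. The
first generates $K_C$ on $U$ and the last generates it on $V$. Dually, $T_C$ is
generated by $\delta=y\,\frac{d}{dx}$ on $U$ and by $x^{1-g}\delta$ on $V$.
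Discarding the monomials that are regular on $U$ or on $V$, we read off the
following bases of \v{C}ech cohomology:
\begin{equation}\label{bases}
\begin{aligned}
H^1(C,\OO_C)&:\quad x^{-i}y\quad(1\leq i\leq g),\\
H^1(C,K_C)&:\quad dx/x,\\
H^1(C,T_C)&:\quad x^{-i}\delta\quad(1\leq i\leq g-2),\qquad
x^{-i}y\,\delta\quad(1\leq i\leq 2g-1).
\end{aligned}
\end{equation}
Let $W\subset H^1(C,T_C)$ be the span of the $g-2$ classes $x^{-i}\delta$.

\begin{lemma}\label{tangent}
There is an exact sequence $0\to T_0J\to T_oH\xrightarrow{\partial}W\to0$.
\end{lemma}

\begin{proof}
By (a) and the vanishing of $H^0(C,T_C)$, we must show that $W$ is the kernel
of the map induced on $H^1$ by $T_C\to T_0J\otimes\OO_C$. By (c), this sheaf
map is $\delta\mapsto(1,x,\dots,x^{g-1})$ in a suitable basis of $T_0J$. Its
component $\delta\mapsto x^j$ sends the class
$\sum a_ix^{-i}\delta+\sum b_ix^{-i}y\,\delta$ to the class
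$\sum_{i=1}^g b_{i+j}x^{-i}y$. These vanish for $j=0,\dots,g-1$ exactly when
$b_1=\dots=b_{2g-1}=0$.
\end{proof}

\section{The quadratic equations}

In this section $(A,\m)$ is a local Artin $k$-algebra with residue field $k$
and $\m^3=0$, and $Z\subset J\times\Spec A$ is a closed subscheme, flat over
$A$, with closed fibre $C$. Thus $Z$ is smooth over $A$ and has the same open
sets as $C$. The symbol $\equiv$ denotes congruence modulo $\m^2$.

\subsection{The Euler derivation}
A minimal set of generators of $\m$ presents $A$ as the quotient of a
polynomial ring by some quadratic forms and all cubic forms. So $A$ is graded,
\[
A=k\oplus A_1\oplus A_2,\qquad A_1\cong\m/\m^2,\quad A_2=\m^2,
\]
and it has a derivation $E$ acting as multiplication by $n$ on $A_n$. By
flatness, for every vector bundle $\mathcal F$ on $Z$ there are canonical
identifications
\[
\m\mathcal F/\m^2\mathcal F=A_1\otimes\mathcal F|_C,\qquad
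\m^2\mathcal F=A_2\otimes\mathcal F|_C .
\]

Using (b), choose trivialisations $\OO_Z|_U\cong A\otimes\OO_U$ and
$\OO_Z|_V\cong A\otimes\OO_V$. They turn $E\otimes1$ into derivations $D$ of
$\OO_Z|_U$ and $D'$ of $\OO_Z|_V$. Both extend $E$ and take values in
$\m\OO_Z$, so their difference is a relative vector field
\[
\theta=D-D'\in\Gamma(U\cap V,\m T_{Z/A}).
\]
Modulo $\m^2$, it represents the Kodaira--Spencer class of $Z$ in
$A_1\otimes H^1(C,T_C)$. Indeed, let $\varphi,\varphi'\colon\OO_C\to\OO_Z$ be
the ring maps over $U\cap V$ given by the two trivialisations. Then
$D\varphi=D'\varphi'=0$, so
$\theta\varphi'=D(\varphi'-\varphi)\equiv\varphi'-\varphi$, which is the
cocycle defining that class.

A global $1$-form $\alpha$ on $J$ pulls back to a section of $\Omega^1_{Z/k}$,
which can be evaluated on $D$ and on $D'$ separately. Let $\bar\alpha$ be its
image in the line bundle $\Omega^1_{Z/A}$.

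\begin{lemma}\label{forms}
The functions $u=\alpha(D)\in\m\OO_Z(U)$ and $u'=\alpha(D')\in\m\OO_Z(V)$
satisfy
\begin{align}
\bar\alpha(\theta)&=u-u' &&\text{on }U\cap V,\label{split}\\
\bar\alpha&\equiv\alpha|_C+du
&&\text{in }\Omega^1_{Z/A}(U)=A\otimes K_C(U).\label{cartan}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds by the definition of $\theta$. For the second, write
$\bar\alpha=\alpha|_C+\beta_1+\beta_2$ with $\beta_n\in A_n\otimes K_C(U)$.
Since $\alpha$ is closed, Cartan's formula for the Lie derivative reads
$L_D\alpha=du$. On relative forms $L_D$ acts as $E\otimes1$, so
$\beta_1+2\beta_2=du$ in $\Omega^1_{Z/A}(U)$.
\end{proof}

\subsection{All squares vanish}

\begin{prop}\label{key}
If the Kodaira--Spencer map $(\m/\m^2)^\vee\to H^1(C,T_C)$ of $Z$ is injective,
then $\m^2=0$.
\end{prop}

\begin{proof}
Since $2$ is invertible, $\m^2$ is spanned by the squares of the elements of
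$A_1$. So we fix $\lambda\in A_1$ and prove that $\lambda^2=0$.

\smallskip\noindent\emph{Step 1: a differential attached to $\lambda$.}
By Lemma \ref{tangent}, the Kodaira--Spencer class lies in $A_1\otimes W$. In
other words,
\[
\theta\equiv\Big(\xi+\sum_{i=1}^{g-2}s_ix^{-i}+x^{1-g}\xi'\Big)\delta
\]
with $s_i\in A_1$, $\xi\in A_1\otimes\OO_C(U)$ and
$\xi'\in A_1\otimes\OO_C(V)$. The injectivity hypothesis says that the $s_i$
span $A_1$. Write $\lambda=\sum c_is_i$ with $c_i\in k$, and put
\[
p=\sum_{i=1}^{g-2}c_ix^{i-1},\qquad\omega=p\,\frac{dx}{y}.
\]
The coefficient of $x^{-1}$ in $p\sum s_ix^{-i}$ is $\lambda$, and
$px^{1-g}\in x^{-2}k[x^{-1}]$ because $\deg p\leq g-3$. Therefore
\begin{equation}\label{contraction}
\omega(\theta)\equiv h+\frac{\lambda}{x}+\frac{h'}{x^2}
\qquad\text{with }h\in A_1\otimes\OO_C(U),\quad h'\in A_1\otimes\OO_C(V).
\end{equation}

\smallskip\noindent\emph{Step 2: the variation of a quadric.}
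The forms $\omega,x\omega,x^2\omega$ are regular on $C$, so they are the
restrictions of global $1$-forms $\alpha_0,\alpha_1,\alpha_2$ on $J$. Let
$u_r,u_r'$ be the functions attached to $\alpha_r$ in Lemma \ref{forms}. By
\eqref{split} and \eqref{contraction},
\[
u_r-u_r'\equiv x^rh+\lambda x^{r-1}+x^{r-2}h'\qquad(r=0,1,2).
\]
Hence the three sections
\[
u_0-h,\qquad u_1-xh,\qquad u_2-x^2h-\lambda x
\]
of $A_1\otimes\OO_C$ over $U$ are also regular on $V$, so they are constant.
Now \eqref{cartan} gives, on $U$,
\[
\bar\alpha_0\equiv\omega+dh,\qquad
\bar\alpha_1\equiv x\omega+d(xh),\qquad
\bar\alpha_2\equiv x^2\omega+d(x^2h)+\lambda\,dx .
\]
By the Leibniz rule, $x^2dh-2x\,d(xh)+d(x^2h)=0$. So the quadratic differential
$q=\bar\alpha_0\bar\alpha_2-\bar\alpha_1^2$ satisfies
\begin{equation}\label{variation}
q\equiv\lambda\,\omega\,dx .
\end{equation}

\smallskip\noindent\emph{Step 3: contraction with $\theta$.}
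We compute the class of $q(\theta)\in\Omega^1_{Z/A}(U\cap V)$ in
$H^1(Z,\Omega^1_{Z/A})$ in two ways. By the exact equality \eqref{split},
\[
q(\theta)=\bar\alpha_0(\theta)\,\bar\alpha_2-\bar\alpha_1(\theta)\,\bar\alpha_1
=(u_0\bar\alpha_2-u_1\bar\alpha_1)-(u_0'\bar\alpha_2-u_1'\bar\alpha_1)
\]
is a coboundary. On the other hand, $q$ and $\theta$ both vanish modulo $\m$,
and $\m^3=0$, so $q(\theta)$ depends only on their classes modulo $\m^2$. Thus
\eqref{variation} and \eqref{contraction} give
\[
q(\theta)=\lambda h\,dx+\lambda^2\,\frac{dx}{x}+\lambda h'\,\frac{dx}{x^2}
\qquad\text{in }\m^2\Omega^1_{Z/A}=A_2\otimes K_C .
\]
The first term is regular on $U$ and the last is regular on $V$. Consequently,
if $\eta\in\Omega^1_{Z/A}(U\cap V)$ is any lift of $dx/x$, then
$\lambda^2[\eta]=0$ in $H^1(Z,\Omega^1_{Z/A})$. This module is the cokernel of
the \v{C}ech differential, so its reduction modulo $\m$ is $H^1(C,K_C)$. By
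\eqref{bases} and Nakayama's lemma it is generated by $[\eta]$, and by (d) it
is free of rank one. Hence $\lambda^2=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A slice and its translates}
The group $J$ acts on $H$ by translation, and we write the action as
$(a,z)\mapsto a+z$. By Lemma \ref{tangent} we may regard $T_0J$ as a subspace
of $T_oH$. Choose $g$ functions on an open neighbourhood $H^\circ$ of $o$ which
vanish at $o$ and whose differentials restrict to a basis of $(T_0J)^\vee$.
They define a morphism $t\colon H^\circ\to\mathbb A^g$. Let $S=t^{-1}(0)$ be
its scheme-theoretic fibre.

\begin{lemma}\label{slice}
After shrinking $H^\circ$, we have $S\cong R_g$.
\end{lemma}

\begin{proof}
The space $T_oS$ is a complement to $T_0J$ in $T_oH$, so $\partial$ maps it
isomorphically onto $W$. Let $\n$ be the maximal ideal of $\OO_{S,o}$.
Proposition \ref{key}, applied to the universal family over $\OO_{S,o}/\n^3$,
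gives $\n^2=\n^3$. So $\n^2=0$ by Nakayama's lemma, and
$\dim_k\n=\dim W=g-2$. Thus $\Spec\OO_{S,o}\cong R_g$. In particular $o$ is an
isolated point of $S$, and we remove the rest of $S$ from $H^\circ$.
\end{proof}

\begin{lemma}\label{free}
If $a\in J(k)$ and $C+a=C$, then $a=0$.
\end{lemma}

\begin{proof}
Otherwise translation by $a$ restricts to an automorphism $\tau$ of $C$ without
fixed points. Fix $P\in C$. For each $Q\neq P$, the divisors $P+\tau Q$ and
$Q+\tau P$ are distinct, and they are linearly equivalent because they have the
same sum in $J$. So they belong to the unique $g^1_2$ of $C$. Then
$x(Q)=x(\tau P)$ for all $Q\neq P$, which is absurd.
\end{proof}

Together with Lemma \ref{slice}, the next statement proves Theorem \ref{intro}.

\begin{thm}\label{main}
The translation map $\mu\colon J\times S\to H$ is an isomorphism.
\end{thm}

\begin{proof}
Consider
\[
\Psi\colon J\times H^\circ\to\mathbb A^g\times H,\qquad
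(a,z)\mapsto(t(z),\,a+z).
\]
It is a morphism over $H$, where the source maps to $H$ by the action and the
target by the projection. Both are smooth over $H$, since the action differs
from the projection $J\times H\to H$ by an automorphism of $J\times H$. The
fibre of the source over $o$ is identified with a neighbourhood of $0$ in $J$
by $b\mapsto(-b,b+o)$. On this fibre $\Psi$ is the map $b\mapsto t(b+o)$, which
is \'etale at $0$ by the choice of $t$. By (e), $\Psi$ is \'etale at $(0,o)$,
and so is its base change to $\{0\}\times H$, which is $\mu$.

As $\mu$ is $J$-equivariant and $S$ has only one point, $\mu$ is \'etale
everywhere. It is also proper, because $J\times S$ is proper and $H$ is
separated. So $\mu$ is a finite \'etale cover of the connected scheme $H$. Its
fibre over $o$ is a single point by Lemma \ref{free}, so it has degree one.
\end{proof}

\begin{remark}\label{fields}
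Theorem \ref{intro} holds over any field $k$ of characteristic different from
$2$ over which the Abel--Jacobi embedding is defined. Indeed $t$, and hence $S$
and $\mu$, can be chosen over $k$. The assertions that $\n^2=0$, that
$\dim_k\n=g-2$ and that $\mu$ is an isomorphism can all be checked over an
algebraic closure.
\end{remark}

\subsection{The fibre of the Torelli morphism}
The description of the Torelli fibre, which in \cite{Ricolfi} is an input to
the proof, is a second consequence of Proposition \ref{key}. Let $(B,\n)$ be
the complete local ring of the fibre of the map of formal deformation spaces
$\Def(C)\to\Def(J,\Theta_C)$. Over $A=B/\n^3$ the universal curve has Jacobian
$J\times\Spec A$. Lifting the degree one line bundle that defines $C\subset J$,
we embed this curve in $J\times\Spec A$. Its Kodaira--Spencer map is injective,
because the fibre is closed in $\Def(C)$. Hence $\n^2=\n^3$, and so $\n^2=0$.
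The differential of the Torelli morphism at $C$ has a kernel of dimension $g-2$
\cite[\S2]{OS}, and therefore $\Spec B\cong R_g$.

\end{document}
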